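\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Triple Points of Knotted Spheres and Projective Planes\\
and Finiteness of Seifert Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-knot that has a diagram without triple points is a fusion of trivial
spheres (Yajima), and it bounds a punctured connected sum of copies of
$S^1\times S^2$ (Yanagawa). We extend both theorems to any number of triple
points. Every sphere or projective plane with triple point number at most $n$
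is a fusion of trivial spheres and an embedded copy of one of finitely many
links in thickened $3$-manifolds. Every such sphere has a Seifert hypersurface
that belongs, up to $S^1\times S^2$ summands, to a finite list of manifolds
with $O(n^2)$ tetrahedra.

A finite list of solids is obtained for projective planes as well. As
applications, a bound on the triple point number of a $2$-knot bounds its
Heegaard Floer correction term, and allows only finitely many fibers up to
$S^1\times S^2$ summands.
\end{abstract}

\section{Introduction}

In this paper, we prove a finiteness theorem for the triple point number. For
each $n$ there is a finite list of closed $3$-manifolds such that every
$2$-knot with at most $n$ triple points in a diagram bounds the punctured
connected sum of a manifold on the list and some copies of $S^1\times S^2$.
The manifolds on the list can be triangulated with $O(n^2)$ tetrahedra. This
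is deduced from a structure theorem that applies to knotted projective planes
as well. The precise statements are Theorems~\ref{corethm}, \ref{mainthm}
and~\ref{ppthm}.

The {\it triple point number} $t(F)$ of a surface-knot $F$ is the least number
of triple points in a diagram of $F$. It is the counterpart of the crossing
number, and it has been proposed as the basis for a tabulation of
surface-knots \cite{Satoh}. Classical tables are possible because only
finitely many knots have a given crossing number. For $2$-knots this fails
already for $t=0$, but in a way that is well understood. Yajima~\cite{Yajima}
showed that a $2$-knot whose diagram has only double points is ribbon, that
is, a fusion of trivial spheres. The same is true when branch points are
allowed, see \cite{Satoh}. Yanagawa~\cite{Yanagawa} showed that a ribbon
$2$-knot bounds a punctured connected sum of copies of $S^1\times S^2$. Thus
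fusions and $S^1\times S^2$ summands have to be allowed in any finiteness
statement.

Work on positive values of $t$ has concentrated on small values and on lower
bounds. Satoh~\cite{Satoh} proved that a non-ribbon $2$-knot has $t\geq4$.
Quandle cocycles determine $t$ for a few twist-spun knots, from the theorem of
Satoh and Shima~\cite{SatShi} to the recent examples of Inoue~\cite{Inoue}
with $t=8$. Kamada~\cite{Kamada} and Kawauchi~\cite{Kawauchi} obtained lower
bounds from Alexander modules. Carter, Oshiro and Saito~\cite{COS} assembled
colored triple points into non-orientable surfaces in thickened $3$-manifolds,
and used symmetric quandles to show that their triple point numbers are large.
As far as we know, no finiteness theorem like those of Yajima and Yanagawa was
available for general $n$.

It is a basic problem to decide which $3$-manifolds a given $2$-knot bounds,
and Floer theory provides obstructions \cite{Sunukjian,Taniguchi}. Carter and
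Saito~\cite{CS:Seifert} gave an algorithm that produces a Seifert hypersurface
from a diagram. Further constructions are found in \cite{JMMZ,KKKMN}. There
are two reasons why the algorithm gives no bound in terms of triple points.
First, a diagram may have any number of double curves that miss the triple
points, and each contributes to the hypersurface. Second, the algorithm fills
closed surfaces with the solids that they bound in $3$-space, and these solids
are not determined by the combinatorics of the diagram.

We overcome the first difficulty with Dehn's lemma. It implies that the closed
double curves without triple points form a zero-framed unlink. Surgery on this
unlink removes them all, and places the diagram in a connected sum of copies
of $S^1\times S^2$. In this way the setting of \cite{COS} arises from surfaces
in $S^4$. We overcome the second difficulty with the sphere theorem. It allows
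us to replace the complementary regions of the diagram by pieces of its
regular neighborhood.

Section~\ref{prelimsec} fixes terminology and collects standard facts. The
structure theorem is proved in Section~\ref{coresec}. The hypersurfaces are
constructed in Section~\ref{seifertsec}, which ends with the applications.

\section{Preliminaries}\label{prelimsec}

We work in the smooth category and round corners without comment. A
{\it $2$-knot} is a sphere embedded in $S^4$, and a {\it $P^2$-knot} is a
projective plane embedded in $S^4$. We put $I=[0,1]$. The constants implied by
the notation $O(\cdot)$ are universal.

\subsection{Diagrams}

Let $M$ be an oriented $3$-manifold, let $L$ be a closed surface in the
interior of $M\times I$, and let $p:M\times I\to M$ be the projection. The
second coordinate is called the {\it height}. If $p|_L$ is generic, then
$p(L)$, with the order of the heights at multiple points, is a {\it diagram}
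of $L$. Its singular set consists of double points, triple points and branch
points; see \cite{CS:book}. Any change of the height function that keeps this
order is realized by a vertical isotopy. For surfaces in $S^4$ we use the
decomposition $S^4=B_-\cup(S^3\times I)\cup B_+$, where $B_\pm$ are $4$-balls
and $\partial B_-=S^3\times\{0\}$.

\begin{definition}{\rm
A connected component of the singular set is {\it free} if it contains no
triple point. It is then a {\it free circle}, or a {\it free arc} joining two
branch points.
}\end{definition}

The preimage in $L$ of a free circle consists of two simple closed curves, an
upper one and a lower one. The preimage of a free arc is one simple closed
curve. We call the arc {\it one-sided} or {\it two-sided} according as this
curve is one-sided or two-sided in $L$. These are the two ways of joining a
pair of Whitney umbrellas along their double lines. In the two-sided case,
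after an isotopy and in suitable coordinates with the height written last, the
part of $L$ over a neighborhood of the arc is the annulus
\begin{equation}\label{arcmodel}
(\theta,y)\longmapsto(\cos\theta,\ y,\ y\sin\theta,\ \sin\theta),
\qquad \theta\in\R/2\pi\Z,\quad |y|\leq2 .
\end{equation}

\subsection{Fusions and solids}

A {\it $1$-handle} attached to a closed surface $L\subset S^4$ is an embedded
$D^2\times I$ that meets $L$ exactly in its ends $D^2\times\partial I$.
Surgery along it replaces the ends by the side $\partial D^2\times I$. The
inverse operation is a {\it compression}.

\begin{definition}{\rm
A surface $F$ is a {\it fusion} of $L$ if it is obtained from $L$ by finitely
many such surgeries, each of which joins two distinct components. A union $U$
of components of $L$ is a {\it split trivial link} if these components bound
disjoint $3$-balls in the complement of $L-U$.
}\end{definition}

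A {\it solid} for $L$ is a compact $3$-manifold $Y\subset S^4$ without closed
components such that $\partial Y=L$. It is a {\it Seifert hypersurface} if $Y$
and $L$ are oriented compatibly. We write $\widehat Y$ for the result of
capping the spheres in $\partial Y$ with balls. The following argument is the
one used for ribbon knots in \cite{Yanagawa} and for ribbon concordances in
\cite{Sunukjian}.

\begin{lemma}\label{fusionlem}
Let a connected surface $F$ be a fusion of $L$, where all components of $L$
but at most one are spheres. Let $Y$ be a solid for $L$.
\begin{itemize}
\item[{\rm (i)}] There is a solid $Y'$ for $F$ such that $\widehat{Y'}$ is a
connected sum of the components of $\widehat Y$ and some $S^2$-bundles over
$S^1$.
\item[{\rm (ii)}] If $F$ is oriented and $Y$ is a Seifert hypersurface for the
induced orientation of $L$, then $Y'$ can be taken to be a Seifert
hypersurface. The bundles are then copies of $S^1\times S^2$.
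\end{itemize}
\end{lemma}
{\it Proof.\/}
A $0$-surgery on a $3$-manifold removes two open balls and glues in
$S^2\times I$. It suffices to treat one $1$-handle and to show that
$\widehat Y$ changes by $0$-surgeries, compatible with orientations in
case~(ii).

Let $\alpha$ be the core of the handle. An isotopy that fixes $L$ and rotates
its normal planes near an end of the handle does not change the result of the
surgery. We use it to make the handle leave $L$, at both ends, in the
direction opposite to $Y$. A further full turn at one end changes the
intersection number of the interior of $\alpha$ with $Y$ by $\pm1$. Hence we
may assume that this number is even, and that it is zero in case~(ii).

Choose two consecutive intersection points on $\alpha$, with opposite signs in
case~(ii). Remove small balls about them from $Y$, and add a tube
$S^2\times I$ around the subarc between them. This is a $0$-surgery. Repeat
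until the interior of $\alpha$ misses $Y$, and make the handle thin. The union
of $Y$ and the handle is now a solid for the new surface. The handle joins a
boundary sphere to another boundary component, so that adding it is one more
$0$-surgery on $\widehat Y$. $\Box$

\subsection{Facts on $3$-manifolds}

We use Dehn's lemma, the loop theorem and the uniqueness of prime
decompositions, as well as the following consequences of the sphere theorem
\cite{Hatcher,Hempel}. Let $N$ be a compact connected orientable $3$-manifold.
\begin{itemize}
\item[(a)] There is a finite union $\Sigma$ of disjoint spheres in the
interior of $N$ whose components generate $\pi_2(N)$ as a $\pi_1(N)$-module.
In particular, they span the image of $\pi_2(N)\to H_2(N)$.
\item[(b)] If $\pi_1(N)$ has torsion, then $N$ has a closed connected summand
with non-trivial finite fundamental group.
\end{itemize}
A {\it $1$-handlebody} is a boundary connected sum of $m\geq0$ copies of
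$S^1\times B^3$. Every diffeomorphism of its boundary extends over it
\cite{LP}.

\begin{lemma}\label{balllem}
Finitely many disjoint spheres in the boundary of a $1$-handlebody $H$ bound
disjoint, properly embedded $3$-balls in $H$.
\end{lemma}
{\it Proof.\/}
Cut $\partial H$ along the spheres and cap off. Each resulting component is a
connected summand of $\partial H$, so that it bounds a $1$-handlebody. Join
these $1$-handlebodies by copies of $B^3\times I$ attached along the pairs of
caps. We obtain a $1$-handlebody $H'$ with $\partial H'=\partial H$, in which
the given spheres bound the balls $B^3\times\{1/2\}$. By \cite{LP}, the
identification of the boundaries extends to a diffeomorphism $H'\to H$.
$\Box$

\begin{lemma}\label{summandlem}
Let $Z$ be a closed orientable $3$-manifold, possibly disconnected, that is
glued from $s\geq1$ tetrahedra. Let $Z'$ be obtained by cutting $Z$ along
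disjoint spheres and capping off. Then a connected sum of any set of
components of $Z'$ can be triangulated with $O(s)$ tetrahedra.
\end{lemma}
{\it Proof.\/}
The non-trivial prime summands of $Z'$ form a subfamily of those of $Z$, and
by Kneser's argument there are $O(s)$ of them. Matveev's complexity
\cite{Matveev} is additive under connected sum and is at most the number of
tetrahedra. For a closed orientable prime manifold other than $S^3$,
$S^1\times S^2$, $\R P^3$ and $L(3,1)$, it equals the least number of
tetrahedra from which the manifold can be glued. Hence the prime summands in
question need $O(s)$ tetrahedra altogether. Subdivide them barycentrically
twice, and form the connected sums along tetrahedra. $\Box$

\section{Spheres and projective planes with at most $n$ triple points}
\label{coresec}

The goal of this section is:

\begin{theorem}\label{corethm}
For each $n\geq0$ there is a finite set $\mathcal C_n$ of pairs $(N,L_0)$,
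where $N$ is a compact oriented $3$-manifold, possibly empty or disconnected,
and $L_0$ is a closed surface in the interior of $N\times I$, with the
following property.

Let $F$ be a $2$-knot or a $P^2$-knot with $t(F)\leq n$. Then there are a
$1$-handlebody $H\subset S^4$, an outer collar $M\times I$ of
$\partial H=M\times\{0\}$, a pair $(N,L_0)\in\mathcal C_n$ and an embedding
$N\subset M$, such that $F$ is a fusion of a surface
$L_0\cup U\subset M\times I$ in which $U$ is a split trivial link. Moreover,
$p$ embeds $U$ in $M-N$.
\end{theorem}

Fix a diagram $D\subset S^3$ of $F$ with at most $n$ triple points, and let
$c_1,\ldots,c_m$ be its free circles. There is no bound on $m$ or on the
number of free arcs. We shall remove the free circles and the two-sided free
arcs by compressions.

The surface $F$ does not contain two disjoint one-sided curves. Hence $D$ has
at most one one-sided free arc. A thin tubular neighborhood $V_i$ of $c_i$ is
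an orientable disk bundle in which $D$ meets each fiber in two diameters, an
upper one and a lower one. The monodromy therefore reverses both diameters or
neither. If it reversed both, the two preimages of $c_i$ would be one-sided.
Thus we can identify $V_i$ with $S^1\times D^2$, where $D^2\subset\C$, so that
the lower sheet is $S^1\times(D^2\cap\R)$ and the upper sheet is
$S^1\times(D^2\cap\sqrt{-1}\,\R)$. This gives each $c_i$ a framing.

\begin{lemma}\label{unlinklem}
The framed link $c_1\cup\cdots\cup c_m$ is a zero-framed unlink.
\end{lemma}
{\it Proof.\/}
Choose a point $q$ inside a quadrant of $D^2$, and put
$c_i'=S^1\times\{q\}\subset V_i$. With the product framings, the link
$\bigcup c_i'$ is isotopic to $\bigcup c_i$. It misses $D$, so that its
exterior $E$ contains $D$. The framing curve of $c_i'$ is homotopic in $E$ to
$c_i$. The upper preimage of $c_i$ is two-sided, and hence bounds a disk in
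$F$. The projection of this disk is a null-homotopy of $c_i$ in $D\subset E$.

By Dehn's lemma, every framing curve bounds an embedded disk in $E$. These
disks have disjoint boundaries, so that exchanges along innermost circles make
them disjoint. $\Box$

\begin{lemma}\label{removelem}
There are a $1$-handlebody $H\subset S^4$, an outer collar $M\times I$ of its
boundary, and a closed surface $L\subset M\times I$ with the following
properties.
\begin{itemize}
\item[{\rm (i)}] $F$ is a fusion of $L$. One component of $L$ is homeomorphic
to $F$, and the others are spheres.
\item[{\rm (ii)}] The singular set of the diagram $p(L)\subset M$ is that of
$D$ with the free circles and the two-sided free arcs deleted.
\item[{\rm (iii)}] If $F$ is oriented, then $p_*[L]=0$ in $H_2(M)$.
\end{itemize}
\end{lemma}
{\it Proof.\/}
Near a two-sided free arc, use the model (\ref{arcmodel}) and compress along
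the cylinder
$$\{(x,\ y,\ yv,\ v)\ :\ x^2+v^2\leq1,\ |y|\leq1\}.$$
The part $|y|\leq1$ of the annulus is replaced by two disks, which project
injectively into the planes $y=\pm1$. The arc disappears, and no new singular
point is created.

Next we treat the free circles. By Lemma~\ref{unlinklem} they bound disjoint
disks in $S^3$ that induce their framings. Push these disks into $B_-$. They
have disjoint neighborhoods $D^2\times D^2$ that meet $\partial B_-$ in
$S^1\times D^2=V_i$. Let $Q_i$ be the union of the $i$th neighborhood and
$V_i\times I$. We write
$$Q_i=\{(u,w)\in\C^2\ :\ |u|\leq2,\ |w|\leq1\},$$
where $V_i\times\{h\}$ is the set $|u|=1+h$. After a vertical isotopy,
$F\cap Q_i$ consists of the annuli
$$A_-=\{|u|=4/3,\ w\in\R\},\qquad A_+=\{|u|=5/3,\ w\in\sqrt{-1}\,\R\}.$$

For $h\in I$, put $s(h)=1-h/2$ and
$$H_h=\bigl(B_-\cup(S^3\times[0,h])\bigr)-
\bigcup_i\{(u,w)\in Q_i\ :\ |w|<s(h)\}.$$
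Then $H=H_0$ is the exterior of $m$ standard disks in $B_-$, so that it is a
$1$-handlebody. Its boundary $M$ is obtained from $S^3$ by replacing each
$V_i$ with a solid torus $D^2\times S^1$. The hypersurfaces $\partial H_h$ are
mutually disjoint. The part of $\partial H_h$ in $Q_i$ is the union, over
$\varphi\in\R/2\pi\Z$, of the disks
\begin{align*}
\Delta(h,\varphi)={}&\{|u|=1+h,\ \arg w=\varphi,\ s(h)\leq|w|\leq1\}\\
&\cup\{|u|\leq1+h,\ \arg w=\varphi,\ |w|=s(h)\}.
\end{align*}
Identify $\Delta(h,\varphi)$ radially with
$D^2\times\{\varphi\}\times\{h\}$. Together with the given product structure
on $(S^3-\bigcup V_i)\times I$, this identifies $\bigcup_h\partial H_h$ with a
collar $M\times I$.

The cylinder $\{|u|\leq4/3,\ w\in\R,\ |w|\leq s(1/3)\}$ meets $F$ exactly in
its side. Compression along it replaces $A_-$ by
$\Delta(1/3,0)\cup\Delta(1/3,\pi)$. On these two disks $w$ is real and
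non-zero. Hence they miss the cylinder
$\{|u|\leq5/3,\ w\in\sqrt{-1}\,\R,\ |w|\leq s(2/3)\}$, along which we compress
next. This replaces $A_+$ by $\Delta(2/3,\pi/2)\cup\Delta(2/3,-\pi/2)$. The
four new disks lie in the collar, and they project to four disjoint meridian
disks of $D^2\times S^1\subset M$.

Let $L$ be the result of all these compressions. We have shown (ii). A
two-sided simple closed curve in a sphere or a projective plane bounds a disk,
so that each compression splits off a sphere. This proves (i). The group
$H_1(M)$ is generated by the meridians on the tori $\partial V_i$. Each of
them has the same intersection number with $p(L)$ as with $D$, namely zero.
Hence (iii) follows from Poincar\'e duality. $\Box$

\bigskip

Let $U$ be the union of those components of $L$ that contain no preimage of a
singular point, and put $L_0=L-U$. Let $N\subset M$ be a regular neighborhood
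of $D_0=p(L_0)$ that misses $p(U)$.

\begin{lemma}\label{triviallem}
$U$ is a split trivial link.
\end{lemma}
{\it Proof.\/}
The map $p$ embeds $U$ in $M-N$. Since $M$ is orientable and has no $\R P^3$
summand, it contains no projective plane. Hence $U$ consists of spheres. The
vertical segments from $U$ down to $M\times\{0\}$ form disjoint copies of
$S^2\times I$ that miss $L_0$. Cap these off in $H$ by Lemma~\ref{balllem}.
$\Box$

\bigskip

The singular set of $D_0$ is a graph whose vertices are the triple points and
branch points. Every edge has an end at a triple point, except possibly the
one-sided free arc. Thus there are at most $6n+1$ edges and at most $7n+2$
vertices. We divide $N$ into {\it blocks} of three kinds:
\begin{itemize}
\item a ball around each vertex;
\item a cylinder $J\times D^2$ around the rest $J$ of each edge, over which
$L_0$ is the product of $J$ and a classical crossing;
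\item an interval bundle over each {\it face}, that is, over each component of
the part of $D_0$ outside the balls and cylinders.
\end{itemize}
Every face is a subsurface of a sphere or a projective plane, and it has
non-empty boundary by the definition of $U$. The boundary curves of the faces
run alternately along cylinders and balls, and exactly four times along each
cylinder in total.

\begin{lemma}\label{finitelem}
Up to diffeomorphisms of $N$ and vertical isotopy, there are only finitely
many possibilities for $(N,L_0)$ for each $n$.
\end{lemma}
{\it Proof.\/}
There are finitely many local models for the vertices, and finitely many ways
to join them by cylinders and to match the four half-sheets along each
cylinder. The result has at most $4(6n+1)$ boundary curves, to which the faces
are attached. A face is a sphere or a projective plane with holes, so that
there are finitely many ways to distribute these curves among faces. The
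interval bundle over a face is determined by the orientability of $N$. It is
attached along annuli, and an annulus has only finitely many isotopy classes
of diffeomorphisms. These data determine $(N,D_0)$ and the order of the
heights. $\Box$

\bigskip

\noindent
Let $\mathcal C_n$ consist of representatives of the pairs that occur. Then
Lemmas~\ref{removelem}, \ref{triviallem} and \ref{finitelem} give
Theorem~\ref{corethm}.

\begin{example}{\rm
Let $F$ be a $2$-knot with $t(F)=0$. Then $p(L)$ has no singular points, so
that $L_0$ is empty and $F$ is a fusion of a trivial link. This is Yajima's
theorem, with branch points allowed.
}\end{example}

\section{Seifert hypersurfaces and triple point numbers}\label{seifertsec}

Write $\#_\ell(S^1\times S^2)$ for the connected sum of $\ell\geq0$ copies of
$S^1\times S^2$.

\begin{theorem}\label{mainthm}
There is a constant $C$ such that, for each $n\geq1$, every $2$-knot $F$ with
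$t(F)\leq n$ has a Seifert hypersurface $Y$ with
$$\widehat Y\cong Y_0\ \#\ \#_\ell(S^1\times S^2)$$
for some $\ell$, where $Y_0$ can be triangulated with at most $Cn^2$
tetrahedra. In particular, $Y_0$ belongs to a finite list that depends only
on $n$.
\end{theorem}

Orient $F$, and keep the notation $H$, $M$, $N$, $L=L_0\cup U$ of
Section~\ref{coresec}. We construct a Seifert hypersurface for $L$ from the
top down. The first step is a version of the algorithm of \cite{CS:Seifert},
stopped before the closed surfaces are filled in.

\begin{lemma}\label{shelllem}
There are a closed oriented surface $S$ embedded in the interior of $N$, and a
compact oriented $3$-manifold $W\subset N\times I$, such that
$$\partial W=L_0\cup-(S\times\{0\}),\qquad
W\cap\partial(N\times I)=S\times\{0\}.$$
Moreover, $N$ and $W$ have triangulations with $O(n)$ tetrahedra that contain
$S$ as a subcomplex and agree on it.
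\end{lemma}
{\it Proof.\/}
We define $S$ and $W$ block by block. In the block of a face $P$, let $S$ be
$P$, and let $W$ be the union of the vertical segments from $P\times\{0\}$ up
to $L_0$.

For a classical crossing in $D^2\times I$, let $G\subset D^2\times I$ be the
twisted band of Seifert's algorithm. It is bounded by the two strands, the
four vertical segments under their end points, and the two arcs of the
oriented smoothing at height $0$. Over a cylinder $J\times D^2$, let $W$ be
$J\times G$, and let $S$ be the product of $J$ and the smoothing.

Let $B$ be the ball around a vertex. The part of $S$ defined so far meets
$\partial B$ in disjoint circles. Define $S\cap B$ to be a union of disjoint
disks that they bound in $B$. These disks and the part of $W$ in
$\partial B\times I$ form a Seifert surface in the $3$-sphere
$\partial(B\times I)$. Its boundary is also the boundary of the oriented disks
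$L_0\cap(B\times I)$. The map to $S^1$ defined by this Seifert surface extends
over the exterior of the latter disks in $B\times I$, as the angular
coordinate near them. The preimage of a regular value gives an oriented
$3$-manifold bounded by the Seifert surface and the disks. We take it as
$W\cap(B\times I)$. There are finitely many oriented local models for the
vertices, and we make these choices once for each model.

Fix cell structures on $G$ and on $D^2$ that agree on the smoothing. Extend
them to compatible cell structures on $B$ and $W\cap(B\times I)$ in each
model, taking product structures on the strips where the blocks of faces are
attached. The faces are planar and now have $O(n)$ boundary edges in total, so
that they can be triangulated with $O(n)$ triangles. Use product cells over
the cylinders and the faces. There are $O(n)$ cells, of finitely many
combinatorial types, and barycentric subdivision gives the required
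triangulations. $\Box$

\bigskip

The next lemma is the point at which the sphere theorem enters.

\begin{lemma}\label{numberlem}
There is a locally constant function $a:N-S\to\{0,1,\ldots,r\}$, with
$r=O(n)$, that drops by $1$ across $S$ in the positive normal direction.
Furthermore, there is a finite union $\Sigma$ of disjoint spheres in the
interior of $N$ such that $a$ has the same value on any two components of
$\partial N$ that lie in one component of $N-\Sigma$.
\end{lemma}
{\it Proof.\/}
By Lemma~\ref{shelllem}, $[S]=p_*[L_0]$ in $H_2(N)$. A loop in $N$ misses
$p(U)$, so that its intersection number with $S$ equals that with $p(L)$. This
is zero by Lemma~\ref{removelem}~(iii). Hence $a$ exists as an integer-valued
function. Normalize it to have minimum $0$ on each component of $N$. Its
values on adjacent tetrahedra differ by at most $1$, so that its maximum $r$
is $O(n)$.

Choose $\Sigma$ by applying fact (a) of Section~\ref{prelimsec} to each
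component of $N$. Since $L_0$ consists of spheres, $[S]$ is an integral
combination of components of $\Sigma$. An arc in $N-\Sigma$ between two
components of $\partial N$ therefore has intersection number zero with $S$.
This number is the difference of the values of $a$ at its ends. $\Box$

\bigskip

For $k=1,\ldots,r$, let $R_k\subset N$ be the closure of $\{a\geq k\}$. Its
boundary is $S_k\cup T_k$, where $T_k=R_k\cap\partial N$, and $S_k$ is the
part of $S$ between the values $k$ and $k-1$. The surface $S$ is the disjoint
union of the $S_k$.

Put $e_k=k/(r+1)$, and choose a product neighborhood $\Sigma\times[-1,1]$ in
the interior of $N$. Let $E_k$ be the union of those components of
$N-\Sigma\times(-e_k,e_k)$ that meet $T_k$. By Lemma~\ref{numberlem},
\begin{equation}\label{keyeq}
\partial E_k=T_k\cup\Sigma_k,\qquad \Sigma_k\subset\Sigma\times\{\pm e_k\}.
\end{equation}
Thus $T_k$ is filled, up to spheres, by a part of $N$. We use this filling in
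place of the complementary regions in $M$.

\begin{lemma}\label{stacklem}
Form the oriented $3$-manifold
$$W\ \cup_S\ \bigsqcup_{k=1}^r\bigl(R_k\cup_{T_k}(-E_k)\bigr),$$
and cap the spheres of all $\Sigma_k$ with balls. The result embeds in $S^4$
with boundary $L_0$, disjointly from a union of disjoint balls bounded by $U$.
\end{lemma}
{\it Proof.\/}
Extend the collar into $H$ to a product $M\times[-2,1]$, so that
$M\times\{-2\}$ bounds a smaller $1$-handlebody $H'$. Choose an outer collar
$\partial N\times I$ of $N$ in $M-p(U)$. Put
$$R_k^+=R_k\cup(T_k\times[0,e_k]),\qquad E_k^+=E_k\cup(T_k\times[0,e_k]),
\qquad T_k^+=T_k\times\{e_k\}.$$
These are subsets of $M$. Let $Y_k\subset M\times[-2,0]$ be the union of the
two horizontal pieces
$$R_k^+\times\{-1+e_k\},\qquad E_k^+\times\{-1-e_k\}$$
and the three vertical pieces
$$S_k\times[-1+e_k,0],\qquad T_k^+\times[-1-e_k,-1+e_k],\qquad
\Sigma_k\times[-2,-1-e_k].$$
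By (\ref{keyeq}), $Y_k$ is an embedded copy of $R_k\cup_{T_k}(-E_k)$ with
boundary $(S_k\times\{0\})\cup(\Sigma_k\times\{-2\})$.

We check that $Y_k\cap Y_l=\emptyset$ for $k<l$. Their horizontal pieces have
different heights. Their vertical pieces lie over disjoint surfaces, except
that $S$ may meet $\Sigma_k$ or $\Sigma_l$; the corresponding pieces lie on
opposite sides of height $-1$. The horizontal pieces of $Y_k$ lie below the
piece over $S_l$ and above the piece over $\Sigma_l$, and they do not reach
$T_l^+$. The horizontal pieces of $Y_l$ have heights outside the range of the
piece over $T_k^+$. They miss the other two vertical pieces of $Y_k$, because
$R_l\cap S_k=\emptyset$ and $E_l\cap\Sigma_k=\emptyset$.

Take the union of $W$, the manifolds $Y_k$, and the vertical segments from $U$
down to height $-2$. These segments miss the rest, since $p(U)$ misses $N$ and
its collar. The union meets $\partial H'$ in the disjoint spheres
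$p(U)\cup\bigcup_k\Sigma_k$. Cap them off in $H'$ by Lemma~\ref{balllem}.
$\Box$

\bigskip

\noindent
{\it Proof (of Theorem~\ref{mainthm}).}
Discard the closed components of the manifold in Lemma~\ref{stacklem}, and add
the balls bounded by $U$. We obtain a Seifert hypersurface $Y_L$ for $L$. By
Lemma~\ref{fusionlem}~(ii), it is enough to triangulate a connected sum $Y_0$
of the components of $\widehat{Y_L}$ with $O(n^2)$ tetrahedra. The balls
bounded by $U$ contribute only copies of $S^3$, and we ignore them. In
particular, we may assume that $L_0\neq\emptyset$.

Let $W^*$ be $W$ with the spheres of $L_0$ capped by balls. For each $k$ let
$N_k$ be a copy of $-N$, and put
$$Z_0=W^*\ \cup_S\ \bigsqcup_{k=1}^r\bigl(R_k\cup_{T_k}N_k\bigr).$$
Each of these $2r+1$ pieces has $O(n)$ tetrahedra by Lemma~\ref{shelllem}, and
the triangulations match. Hence the double $Z$ of $Z_0$ along its boundary is
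a closed orientable manifold with $O(n^2)$ tetrahedra.

Cut $Z$ along the copies of $\Sigma$ in the manifolds $N_k$, and cap off. The
pieces of $N_k$ that are attached to $R_k$ are exactly those of $E_k$, with
$\Sigma_k$ capped. By (\ref{keyeq}), they contain no part of $\partial Z_0$.
Therefore $\widehat{Y_L}$ is a union of components of the resulting manifold,
and Lemma~\ref{summandlem} completes the proof. $\Box$

\bigskip

A different filling of $S$ gives an analogue of the bound on the genus of a
classical knot by its crossing number.

\begin{proposition}\label{genusprop}
Every $2$-knot $F$ with $t(F)\leq n$, where $n\geq1$, has a Seifert
hypersurface $Y$ with $\widehat Y\cong Y_0\,\#\,\#_\ell(S^1\times S^2)$, where
$Y_0$ has Heegaard genus $O(n)$.
\end{proposition}
{\it Proof.\/}
Consider the surface $S\cup p(U)$ in $M$. Since $\pi_1(M)$ is free, no
component of positive genus is $\pi_1$-injective. As long as there is such a
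component, the loop theorem applied to $M$ cut along the surface gives a
compressing disk whose interior misses the whole surface. Compress
successively, at decreasing heights in $M\times[-2,0]$, until only spheres
remain. Cap these off by Lemma~\ref{balllem}. The trace of each component of
$S$ is a $3$-dimensional handlebody. Thus, apart from copies of $S^3$,
$\widehat{Y_L}$ is now a union of components of $W^*$ with handlebodies
attached along $S$.

A regular neighborhood of the dual graph of the triangulation of $W^*$ is a
union of handlebodies of total genus $O(n)$. Its complement in $W^*$ is a
collar of $S$ with $0$- and $1$-handles added, and so becomes a union of
handlebodies after the filling. Hence the Heegaard genera of the components of
$\widehat{Y_L}$ have sum $O(n)$, and Lemma~\ref{fusionlem}~(ii) applies.
$\Box$

\bigskip

A $P^2$-knot $F$ bounds no solid, since its Euler characteristic is odd. Its
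normal Euler number is $\pm2$ \cite{Massey}. Let $P_F$ be the standard
projective plane with the opposite normal Euler number. The Klein bottle
$F\,\#\,P_F$ does bound a solid \cite{GL}, and finiteness holds for these
solids too.

\begin{theorem}\label{ppthm}
For each $n$ there is a finite list of compact $3$-manifolds such that, for
every $P^2$-knot $F$ with $t(F)\leq n$, the Klein bottle $F\,\#\,P_F$ bounds
in $S^4$ a connected sum of a manifold on the list and some $S^2$-bundles over
$S^1$.
\end{theorem}
{\it Proof.\/}
Let $(N,L_0)\in\mathcal C_n$ be given by Theorem~\ref{corethm}. Let
$L_1\subset N\times I$ be obtained by adding a small summand $P_F$ to the
projective plane in $L_0$. Then $F\,\#\,P_F$ is a fusion of $L_1\cup U$. Every
component of $L_1$ has normal Euler number zero, and there are finitely many
possibilities for $(N,L_1)$.

A closed connected summand of a component of $N$ is also a summand of $M$. By
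fact (b), the components of $N$ therefore have torsion-free fundamental
groups. Hence the restriction of $p$ to the projective plane in $L_0$ factors,
up to homotopy, through $\R P^2/\R P^1=S^2$. By fact (a), the class
$p_*[L_1]=p_*[L_0]$ in $H_2(N;\Z_2)$ is represented by a union $\Sigma'$ of
disjoint spheres.

We claim that $L_1\cup(\Sigma'\times\{0\})$ bounds a compact $3$-manifold in
$N\times I$ that meets $\partial(N\times I)$ only in $\Sigma'\times\{0\}$. The
argument follows \cite{GL}. Let $\nu$ be a tubular neighborhood of $L_1$, and
let $X$ be the exterior of $L_1$ in $N\times I$. By excision there is a class
$\xi\in H_3(X,\partial X;\Z_2)$ with $\partial\xi=[\Sigma']+\beta$, where
$\beta\in H_2(\partial\nu;\Z_2)$ projects to $[L_1]$. The circle bundle
$\partial\nu\to L_1$ has a section, whose class differs from $\beta$ by an
element of $H^1(L_1;\Z_2)$. The section can be changed by any element of
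$H^1(L_1;\Z^w)$, where $w$ is the orientation character of $L_1$. This group
surjects onto $H^1(L_1;\Z_2)$, because $H^2(L_1;\Z^w)$ is torsion-free. Hence
$\beta$ is represented by a section. This section and $\Sigma'$ define a map
$\partial X\to\R P^\infty$, which extends to a map on $X$ dual to $\xi$.
Transversality now proves the claim.

Choose such a manifold once for each $(N,L_1)$. Add the vertical segments
under $U$, cap $\Sigma'\cup p(U)$ off in $H$ by Lemma~\ref{balllem}, and
discard closed components. We obtain a solid for $L_1\cup U$ whose
diffeomorphism type, apart from the balls bounded by $U$, depends only on
$(N,L_1)$. The theorem follows from Lemma~\ref{fusionlem}~(i). $\Box$

\bigskip

We turn to applications of Theorem~\ref{mainthm}. For a $2$-knot $F$, let
$X_F$ be the homology $S^1\times S^3$ obtained by surgery on $F$, and let
$\widetilde X_F$ be its infinite cyclic cover. For any Seifert hypersurface
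$Y$, the manifold $\widehat Y$ embeds in $X_F$, and its lifts separate the two
ends of $\widetilde X_F$. If $F$ is fibered, then $X_F$ fibers over $S^1$, and
we call the fiber of $X_F$ the {\it closed fiber} of $F$.

\begin{corollary}\label{fibercor}
Up to $S^1\times S^2$ summands, only finitely many $3$-manifolds are closed
fibers of fibered $2$-knots $F$ with $t(F)\leq n$.
\end{corollary}
{\it Proof.\/}
Let $\Phi$ be the closed fiber, let $\Phi_1,\ldots,\Phi_q$ be its irreducible
prime summands other than $S^3$, and put $G_i=\pi_1(\Phi_i)$. These groups are
non-trivial by Perelman's theorem. The class of $\Phi_i$ generates $H_3(G_i)$,
which is $\Z$ if $G_i$ is infinite and $\Z/|G_i|$ otherwise.

Take $Y$ and $Y_0$ as in Theorem~\ref{mainthm}. Since
$\widetilde X_F=\Phi\times\R$, there is a map $\widehat Y\to\Phi$ of degree
one, as observed in \cite{Trace}. The free factor
$\pi_1(\#_\ell(S^1\times S^2))$ contributes nothing to the third homology of
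$\pi_1(\widehat Y)$. Hence the induced homomorphism
$$\psi:\pi_1(Y_0)\longrightarrow G_1*\cdots*G_q$$
sends the class of $Y_0$ to $([\Phi_1],\ldots,[\Phi_q])\in\bigoplus H_3(G_i)$.

Since $\pi_2(\Phi_i)=0$, the composite $\pi_1(Y_0)\to G_i$ is induced by a map
$Y_0\to\Phi_i$. Its degree is $1$ if $G_i$ is infinite, and is congruent to
$1$ modulo $|G_i|$ otherwise. In the latter case we make the degree $1$ by
changing the map on a ball, using the covering $S^3\to\Phi_i$.
Liu~\cite[Corollary~1.3]{Liu} proved that a closed orientable $3$-manifold has
degree one maps onto only finitely many closed orientable $3$-manifolds. Thus
there are finitely many possibilities for each $\Phi_i$.

It remains to bound $q$. By the Kurosh subgroup theorem, the image of $\psi$
is a free product of a free group and subgroups of conjugates of the $G_i$.
Each index $i$ occurs with a non-trivial factor, because $[\Phi_i]\neq0$ in
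$H_3(G_i)$. Grushko's theorem gives $q\leq\operatorname{rank}\pi_1(Y_0)$.
$\Box$

\begin{example}\label{sumex}{\rm
The connected sum of $q$ copies of the $2$-twist-spun trefoil has $t\leq4q$
\cite{SatShi}, and its closed fiber is a connected sum of $q$ copies of
$L(3,1)$. The last paragraph of the proof above shows that
$\operatorname{rank}\pi_1(Y_0)\geq q$ for every Seifert hypersurface of this
knot. Hence the linear bound in Proposition~\ref{genusprop} has the optimal
order.
}\end{example}

Because $Y$ is smoothly embedded, Theorem~\ref{mainthm} also controls
invariants that come from Floer theory. Suppose that $F$ bounds a punctured
rational homology sphere $Y'$. Let $\mathfrak s$ be the unique spin$^c$
structure on $X_F$. The correction term $d(F)=d(Y',\mathfrak s|_{Y'})$ is the
invariant of $F$ studied in \cite{Sunukjian}.

\begin{corollary}\label{dcor}
For each $n$ there is a number $b(n)$ such that $|d(F)|\leq b(n)$ for every
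$2$-knot $F$ with $t(F)\leq n$ that bounds a punctured rational homology
sphere.
\end{corollary}
{\it Proof.\/}
Behrens and Golla~\cite[Sections~3 and~4]{BG} define a number $\delta$ for
every closed connected oriented $3$-manifold with a torsion spin$^c$
structure. It is additive under connected sum, it vanishes on $S^1\times S^2$,
and it equals $4d$ for rational homology spheres. If $X$ is a negative
semidefinite spin$^c$ cobordism from a rational homology sphere $Y'$ to such a
manifold $Y''$, then
$$c_1^2+b_2^-(X)\leq\delta(Y'')-\delta(Y').$$

Take $Y$ as in Theorem~\ref{mainthm}. Lifts of $Y'$ and $\widehat Y$ that are
far apart bound a cobordism $X\subset\widetilde X_F$ from $Y'$ to
$\widehat Y$, on which $c_1(\mathfrak s)=0$. Since $H_2(X_F)=0$, the Wang
sequence shows that $H_2(\widetilde X_F;\Q)$ is a torsion module over
$\Q[\Z]$. The equivariant intersection form takes values in $\Q[\Z]$, and so
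it vanishes. Hence the intersection form of $X$ vanishes. Applying the
inequality to $X$ with both orientations, we obtain
$$\pm4d(F)\leq\delta(\pm\widehat Y)=\delta(\pm Y_0).$$
There are finitely many manifolds $Y_0$, each with finitely many torsion
spin$^c$ structures. $\Box$

\bigskip

\noindent
{\bf Concluding remarks.}
The finite list in Theorem~\ref{corethm} consists of abstract pairs. The
theorem does not restrict the embedding $N\subset M$, and we have not shown
that the links $L_0\subset S^4$ can be chosen from finitely many isotopy
classes. Theorem~\ref{mainthm} shows that the topology of a suitable Seifert
hypersurface is insensitive to this embedding. It would be interesting to know
whether changing the embedding can produce infinitely many smoothly distinct
links from one pair.

By Example~\ref{sumex}, the number of tetrahedra in Theorem~\ref{mainthm} must
grow at least linearly with $n$. We do not know whether a linear bound holds.
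The extra factor $n$ in our proof is the number of values of the function $a$.

Both Lemma~\ref{unlinklem} and Lemma~\ref{numberlem} depend on the topology of
$F$. For example, the product of a classical knot diagram with a knotted
circle is a diagram of a torus whose free circles are knotted. Finding the
right finiteness statement for other surfaces remains open.

\end{document}
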